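\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\der}{\mathrm{der}}
\newcommand{\s}{\simeq}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\JL}{\mathbf{C}}
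\newcommand{\tM}{\widetilde{M}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tsigma}{\widetilde{\sigma}}

\begin{document}
\title[A Short Proof of the Transfer of Plancherel Measures]{A Short Proof of the Transfer of Plancherel Measures between $p$-adic Inner Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a $p$-adic field of characteristic $0$, with a Levi subgroup $M$ lying between $\prod SL_{n_i}$ and $\prod GL_{n_i}$. Choiy proved, under a working hypothesis, that the Jacquet--Langlands type correspondence between $M$ and its inner forms preserves the Plancherel measures of unitary supercuspidal representations. We give a short proof that needs no hypothesis. The main point is that the Levi subgroup becomes a product of general linear groups once the center of $G$ is suitably enlarged. The two automorphic representations to be compared then agree at every auxiliary place, and no local factor has to be computed. We also make the normalization in the theorem precise.
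\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The Plancherel measure of a representation of a Levi subgroup is expected to depend only on its $L$-parameter. In particular, it should not change on passing to an inner form. Over the real numbers this follows from explicit formulas \cite{Ar}.

Over a $p$-adic field, the case of $GL_n$ is due to Arthur and Clozel \cite{AC}; see also \cite{AP}. Mui\'c and Savin \cite{MS} treated the Siegel Levi subgroups of $SO_{4n}$ and $Sp_{4n}$ by comparing two global functional equations, and Choiy \cite{Ch} extended their method to the Levi subgroups considered below. Further results for classical groups are in \cite{CG, Hei}. Another approach, through stable harmonic analysis, goes back to Shahidi \cite[Section 9]{Sh} and has been pursued by Varma \cite{Va}.

Our aim is to simplify the proof of Choiy's theorem. Let $F$ be a finite extension of $\QQ_p$ and $G$ a split connected reductive $F$-group. Let $M=M_\theta$ be the standard Levi subgroup attached to a subset $\theta$ of the set $\Delta$ of simple roots, and suppose that
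\begin{equation} \label{cond}
\textstyle\prod_{i=1}^{r} SL_{n_i} \subseteq M \subseteq \tM := \prod_{i=1}^{r} GL_{n_i}.
\end{equation}
Let $G'$ be an inner form of $G$ with a Levi subgroup $M'$ corresponding to $M$. Then $M' \subseteq \tM' = \prod B_i^\times$, where $B_i$ is a central simple $F$-algebra of degree $n_i$. Irreducible supercuspidal representations $\sigma$ of $M(F)$ and $\sigma'$ of $M'(F)$ are \textit{under the JL-type correspondence} if they occur in the restrictions of irreducible representations $\tsigma$ of $\tM(F)$ and $\tsigma'$ of $\tM'(F)$ that are related by the Jacquet--Langlands correspondence.

Let $w$ represent a Weyl element with $w(\theta)\subseteq \Delta$, and let $w'$ be its counterpart for $G'$. For $\nu\in\ma^*_{M,\CC}$, the Plancherel measure is defined through the standard intertwining operators by
\begin{equation} \label{def mu}
A(w\nu, w\sigma, w^{-1})\,A(\nu,\sigma,w) = \gamma_w(G|M)^2\,\mu_M(\nu,\sigma,w)^{-1}.
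\end{equation}
Here $\gamma_w(G|M)>0$ is a normalizing constant, independent of $\nu$ and $\sigma$.

\begin{thm} \label{main}
Let $\sigma$ and $\sigma'$ be irreducible supercuspidal representations under the JL-type correspondence. Form the intertwining operators of $G$ and $G'$ with matching Haar measures (Section \ref{inner forms}). Then
\begin{equation} \label{main eq}
\gamma_w(G|M)^{-2}\,\mu_M(\nu,\sigma,w) = \gamma_{w'}(G'|M')^{-2}\,\mu_{M'}(\nu,\sigma',w')
\end{equation}
as meromorphic functions on $\ma^*_{M,\CC}=\ma^*_{M',\CC}$. In particular, when the same normalizing constant is used for both groups,
\[
\mu_M(\nu,\sigma,w) = \mu_{M'}(\nu,\sigma',w').
\]
\end{thm}

This is \cite[Theorem 1.2]{Ch} without its working hypothesis, which asks that all constituents of $\tsigma'|_{M'(F)}$ have the same Plancherel measure. In \cite[Section 6.2]{Ch} the two constants $\gamma$ are taken to be equal and are cancelled. That has to be read as a choice of normalization. If each constant is computed as Harish-Chandra's integral, with the measures used in the operators, then they can differ, and \eqref{main eq} is the correct form of the theorem. Appendix \ref{examples} gives an example.

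The proof has two steps. First, we replace $G$ by a group in which $\tM$, up to a split torus, is itself a Levi subgroup.

\begin{pro}[Proposition \ref{enlarge}]
The group $G$ embeds in a split connected reductive group $G^+$ with the same derived group, in which the Levi subgroup corresponding to $M$ is the direct product of $\tM$ and a split torus.
\end{pro}

The intertwining integrals of $G$ and $G^+$ are taken over the same groups. This proves the working hypothesis and reduces the theorem to the case $M=\tM$.

Second, when $M=\tM$, we globalize $\sigma$ and $\sigma'$ at a set $S$ of places. The global Jacquet--Langlands correspondence makes the two automorphic representations isomorphic at \textit{every} place outside $S$. So the parts of the two global functional equations away from $S$ are identical, and they cancel without being evaluated.

The second step is the method of \cite{MS}, and the use of several copies of $F$, followed by the extraction of a root, is taken from \cite{MS, Ch}. Like \cite{Ch}, we rely on three global theorems, stated below as Propositions \ref{global JL}, \ref{henniart} and \ref{langlands}. The group $G^+$ is an instance of the regular embeddings familiar from finite reductive groups (see \cite[Section 1.7]{GM}). What we add is the choice of the center of $\tM$ as the new center, made \textit{before} globalizing. In \cite{Ch} one globalizes on $M$, lifts to $\tM$, transfers to $\tM'$ and restricts to $M'$, which loses control of finitely many local components. Besides the working hypothesis, the following ingredients of that proof are no longer needed:
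\begin{itemize}
\item the lifting theorem of Hiraga and Saito \cite{HS}, and the study of restrictions of unramified and automorphic representations;
\item the formulas of Keys and Shahidi \cite{KS} and of Arthur \cite{Ar} at the auxiliary places, and the unramified computation with $L$-functions;
\item the reduction to maximal Levi subgroups;
\item Kottwitz's local and global theorems on Galois cohomology \cite{Ko}, in place of which the Brauer group suffices.
\end{itemize}
We were not able to consult \cite{Va} while writing, and we claim no priority for the unconditional statement.

Sections \ref{prelim} and \ref{JL} fix notation and recall known facts. Section \ref{reduction} carries out the first step. Section \ref{local to global} constructs the global data, and Section \ref{transfer} completes the proof.

\section{Preliminaries} \label{prelim}

\subsection{Notation and Conventions}
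Boldface letters denote number fields and objects defined over them. The center of $G$ is $Z_G$, the unipotent radical of a parabolic subgroup $P$ is $N_P$, and the opposite of $P$ is $\bar P$. We put $\ma^*_{M,\CC}=X^*(M)_F\otimes\CC$ and regard $\chi\otimes s$ as the character $|\chi|^s$. We write $I_P(\nu,\sigma)$ for the normalized induction of the twist of $\sigma$ by $\nu$.

\subsection{Plancherel Measures} \label{PM}
In this subsection $G$ is any connected reductive $F$-group. Let $P$ and $Q$ be parabolic $F$-subgroups with Levi component $M$, and put
\[
U=N_Q\cap N_{\bar P}, \qquad \bar U=N_P\cap N_{\bar Q}.
\]
Define $J_{Q|P}(\nu): I_P(\nu,\sigma)\to I_Q(\nu,\sigma)$ by
\begin{equation} \label{J}
J_{Q|P}(\nu)f(g)=\int_{U(F)} f(ug)\,du,
\end{equation}
and define $J_{P|Q}(\nu)$ in the same way with $\bar U$.

\begin{pro}[{\cite[IV.1--IV.3]{Wa}}] \label{basic}
Let $\sigma$ be irreducible and supercuspidal. The integral \eqref{J} converges for $\mathrm{Re}\,\nu$ in a translate of an open cone, and it continues meromorphically to $\ma^*_{M,\CC}$. The composite
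\[
J_{P|Q}(\nu)\,J_{Q|P}(\nu)=j^G(\nu,\sigma)
\]
is a scalar meromorphic function, not identically zero. If $\sigma$ is unitary and $\nu$ is imaginary, the two operators are adjoint wherever they are regular, so that $j^G(\nu,\sigma)\geq 0$ there.
\end{pro}

The function $j^G$ depends on the measures only through their product on $U(F)\times\bar U(F)$.

To recover \eqref{def mu}, take $P=P_\theta$ and $Q=w^{-1}P_{w(\theta)}w$. A change of variables gives $A(\nu,\sigma,w)f(g)=J_{Q|P}(\nu)f(w^{-1}g)$, while $A(w\nu,w\sigma,w^{-1})h(g)=\int_{\bar U(F)}h(wug)\,du$. Hence
\begin{equation} \label{mu and j}
\gamma_w(G|M)^{-2}\,\mu_M(\nu,\sigma,w)=j^G(\nu,\sigma)^{-1}.
\end{equation}

\subsection{Inner Forms} \label{inner forms}
We return to the setting of Section \ref{intro}. The inner twisting $\varphi:G'\to G$ over $\bar F$ carries $M',P',Q'$ to $M,P,Q$. For $\tau\in\Gal(\bar F/F)$, the inner automorphism $z_\tau=\varphi\circ\tau(\varphi)^{-1}$ preserves $P$ and $M$. So the cocycle $z$ takes values in
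\[
H:=M/Z_G.
\]
A prime will always denote the twist by $z$ of an object on which $H$ acts. The actions by conjugation on $G$, $M$, $P$, $Q$ and $\tM$ give back $G'$, $M'$, $P'$, $Q'$ and $\tM'$. The algebra $B_i$ is the twist of the algebra of $n_i\times n_i$ matrices. Since $H$ fixes the characters of $M$, we have $\ma^*_{M',\CC}=\ma^*_{M,\CC}$.

The group $T:=Z_M/Z_G$ has the free character group $\ZZ\Delta/\ZZ\theta$, so it is a split torus. By \eqref{cond}, there is a central extension
\begin{equation} \label{ext}
1\longrightarrow T\longrightarrow H\longrightarrow \textstyle\prod_i PGL_{n_i}\longrightarrow 1.
\end{equation}

Fix a Haar measure on $F$ and a non-zero form $\omega$ of top degree on $\Lie U\oplus \Lie\bar U$. The two summands have opposite weights, so $H$ fixes $\omega$. Thus $\omega'=\varphi^*\omega$ is defined over $F$. We say that Haar measures \textit{match} if their products are $|\omega|$ on $U(F)\times\bar U(F)$ and $|\omega'|$ on $U'(F)\times \bar U'(F)$. This is the usual transfer of measures between inner forms. Rescaling $\omega$, or the measure on $F$, multiplies $j^G$ and $j^{G'}$ by the same constant. By \eqref{mu and j}, Theorem \ref{main} is the identity
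\begin{equation} \label{goal}
j^G(\nu,\sigma)=j^{G'}(\nu,\sigma').
\end{equation}

\section{The Jacquet--Langlands Correspondence for $GL_n$} \label{JL}

Let $B$ be a central simple $F$-algebra of degree $n$. The local correspondence is a bijection $\JL$ from the essentially square-integrable representations of $GL_n(F)$ to those of $B^\times$ \cite{DKV}. It is characterized by the equality of characters, up to a fixed sign, at regular elements with the same characteristic polynomial. It therefore preserves central characters, commutes with twists by characters of $F^\times$, and is compatible with isomorphisms of $F$-algebras. We use the same symbol for products of such groups.

\begin{pro}[{\cite[Theorem 5.1, Proposition 5.5, Corollary A.8]{Ba}}] \label{global JL}
Let $\F$ be a number field with adele ring $\AA$. Let $\bB$ be a central simple $\F$-algebra of degree $n$ that is split outside a finite set $S$ of finite places. Let $\pi$ be a unitary cuspidal automorphic representation of $GL_n(\AA)$ with $\pi_v$ supercuspidal for $v\in S$. Then $\bB^\times(\AA)$ has a cuspidal automorphic representation $\pi'$ with $\pi'_v\s\JL(\pi_v)$ for $v\in S$ and $\pi'_v\s\pi_v$ for all $v\notin S$.
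\end{pro}

\section{Reduction to Products of General Linear Groups} \label{reduction}

\subsection{Restriction of Representations}
Let $G\subseteq G^+$ be connected reductive $F$-groups with the same derived group, and let $M=M^+\cap G$ for a Levi subgroup $M^+$ of $G^+$. An irreducible representation $\sigma^+$ of $M^+(F)$ restricts to a finite direct sum of irreducible representations of $M(F)$, and any one of these is supercuspidal if and only if $\sigma^+$ is \cite[Lemma 2.1, Proposition 2.7]{Ta}. The next lemma is well known (cf.\ \cite[Proposition 2.4]{Ch}); we include the proof.

\begin{lm} \label{restrict}
Let $\sigma^+$ be irreducible and supercuspidal, and let $\sigma$ be a constituent of $\sigma^+|_{M(F)}$. If $\nu^+\in\ma^*_{M^+,\CC}$ restricts to $\nu\in\ma^*_{M,\CC}$, then $j^{G^+}(\nu^+,\sigma^+)=j^G(\nu,\sigma)$.
\end{lm}

\begin{proof}
The parabolic subgroups $P^+=M^+N_P$ and $Q^+=M^+N_Q$ give the same groups $U$ and $\bar U$ as $P$ and $Q$. Let $t:\sigma^+\to\sigma$ be an $M(F)$-equivariant projection, and put
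\[
R_P: I_{P^+}(\nu^+,\sigma^+)\longrightarrow I_P(\nu,\sigma), \qquad R_Pf=t\circ f|_{G(F)}.
\]
This map is holomorphic in $\nu^+$. It is non-zero because $f(1)$ can be any vector. From \eqref{J} we get $R_QJ_{Q^+|P^+}(\nu^+)=J_{Q|P}(\nu)R_P$ in the range of convergence, and hence everywhere. The same holds with $P$ and $Q$ exchanged. Therefore $j^{G^+}(\nu^+,\sigma^+)R_P=j^G(\nu,\sigma)R_P$.
\end{proof}

\subsection{Enlarging the Center}
Now let $G$ be split and let $M$ satisfy \eqref{cond}. Write $\tZ$ for the center of $\tM$, a split torus. By \eqref{cond}, we have $\tM=M\tZ$ as algebraic groups and $M\cap\tZ=Z_M\supseteq Z_G$. Embed $Z_G$ in $M\times\tZ$ by $c\mapsto(c,c^{-1})$, and set
\[
G^+=(G\times\tZ)/Z_G, \qquad M^+=(M\times\tZ)/Z_G.
\]
Then $G^+$ is a split connected reductive group with center $\tZ$. It contains $G$ and has the same derived group. Its Levi subgroup $M^+$ satisfies $M^+\cap G=M$ and $M^+/Z_{G^+}=H$.

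\begin{pro} \label{enlarge}
There is an $F$-isomorphism $M^+\s\tM\times T$ whose first component restricts to the inclusion $M\subseteq\tM$. In particular, $M^+$ is a product of general linear groups.
\end{pro}

\begin{proof}
Multiplication gives a surjection $\kappa:M^+\to\tM$ that extends the inclusion of $M$. Its kernel is $\{(c,c^{-1}):c\in Z_M\}/Z_G$, which we identify with $T$. Since $\kappa$ is injective on $M$, this kernel meets $M^+_{\der}=M_{\der}$ trivially. So $T$ is a subtorus of the split torus $M^+/M^+_{\der}$, and hence a direct factor of it. This gives a homomorphism $\rho:M^+\to T$ that is the identity on $T$. The map $(\kappa,\rho)$ is the required isomorphism.
\end{proof}

The isomorphism $(\kappa,\rho)$ is $H$-equivariant, with $H$ acting trivially on $T$. Twisting by $z$, we obtain $G'\subseteq (G^+)'$ and $(M^+)'\s\tM'\times T$, where the first component restricts to the inclusion $M'\subseteq\tM'$.

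\begin{cor} \label{reduce}
The following hold.
\begin{itemize}
\item[(a)] If $\tsigma'$ is an irreducible supercuspidal representation of $\tM'(F)$, then all constituents of $\tsigma'|_{M'(F)}$ have the same Plancherel measure.
\item[(b)] It suffices to prove \eqref{goal} in the case $M=\tM$.
\end{itemize}
\end{cor}

\begin{proof}
Given $\nu$, choose $\nu^+\in\ma^*_{M^+,\CC}$ restricting to it. This is possible because $M/M_{\der}$ is a subtorus of $M^+/M_{\der}$. The irreducible representation $\tsigma'\boxtimes 1$ of $(M^+)'(F)=\tM'(F)\times T(F)$ restricts to $\tsigma'|_{M'(F)}$, and likewise on the split side. Hence Lemma \ref{restrict} gives
\[
j^{G}(\nu,\sigma)=j^{G^+}(\nu^+,\tsigma\boxtimes 1), \qquad
j^{G'}(\nu,\sigma')=j^{(G^+)'}(\nu^+,\tsigma'\boxtimes 1)
\]
for all supercuspidal constituents $\sigma$ of $\tsigma|_{M(F)}$ and $\sigma'$ of $\tsigma'|_{M'(F)}$. The second identity proves (a). If $\sigma$ and $\sigma'$ are under the JL-type correspondence, then $\tsigma\boxtimes1$ and $\tsigma'\boxtimes1=\JL(\tsigma\boxtimes 1)$ are supercuspidal. The forms $\omega$ and $\omega'$ have not changed. So \eqref{goal} for $(G^+,M^+)$ implies \eqref{goal} for $(G,M)$, which proves (b).
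\end{proof}

Part (a) is Working Hypothesis 1.1 of \cite{Ch}.

\section{A Local to Global Argument} \label{local to global}

From now on $M=\prod GL_{n_i}$, and $\ell$ is a positive common multiple of the $n_i$.

\subsection{Construction of the Global Data}

\begin{lm} \label{field}
There are a number field $\F$ and a set $S$ of $\ell$ places, with identifications $\F_v=F$ for $v\in S$, having the following property. For each unitary character $\chi$ of $F^\times$, some unitary idele class character of $\F$ has component $\chi$ at every $v\in S$.
\end{lm}

\begin{proof}
By Krasner's lemma, $F$ is the completion of a number field $\F^0$ at a place $v_0$. By weak approximation, there is a monic polynomial of degree $\ell$ over $\F^0$ that has $\ell$ distinct roots in $F$ and is Eisenstein at some other finite place. It defines an extension $\F/\F^0$ in which $v_0$ splits completely. Let $S$ be the set of places above $v_0$.

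The map from $F^\times$ to the idele class group of $\F^0$ is injective. It is proper, since its composite with the idele norm is $|\cdot|_F$. So it is a closed embedding, and $\chi$ extends to a unitary idele class character of $\F^0$. Compose this extension with $N_{\F/\F^0}$.
\end{proof}

A pinning of $G$ that extends the standard pinning of $M$ gives a split model of $(G,M,P,Q)$ over $\QQ$, with Levi subgroup $\prod GL_{n_i}$. Scale $\omega$ so that it is defined over $\QQ$. Let $\mathcal{D}=(\G,\M,\bP,\bQ,\omega)$ be the base change of these data to $\F$, and put $\bH=\M/Z_{\G}$. We write $\AA^S$ for the adeles of $\F$ away from $S$, archimedean places included.

\begin{lm} \label{group}
There is a twist $\mathcal{D}'=(\G',\M',\bP',\bQ',\omega')$ of $\mathcal{D}$ by a cocycle in $\bH$, with $\M'=\prod\bB_i^\times$ for central simple $\F$-algebras $\bB_i$, such that
\begin{itemize}
\item[(a)] $\mathcal{D}'\s(G',M',P',Q',\omega')$ over $\F_v=F$, for each $v\in S$;
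\item[(b)] $\mathcal{D}'\s\mathcal{D}$ over $\AA^S$.
\end{itemize}
On each factor $\bB_i^\times$ these isomorphisms come from isomorphisms of algebras.
\end{lm}

\begin{proof}
Let $a=\dim T$, and let $E$ be $\F$ or one of its completions. The central extension \eqref{ext} gives an exact sequence
\[
H^1(E,\bH)\longrightarrow \textstyle\prod_i H^1(E,PGL_{n_i})\overset{\partial}{\longrightarrow} H^2(E,T)=\Br(E)^a.
\]
The fibers of the first map are the orbits of $H^1(E,T)$ \cite[I.5.7]{Se}. This group is trivial by Hilbert's Theorem 90, so the first map is injective. For $E=F$ it sends $z$ to $(B_i)_i$.

We use the Albert--Brauer--Hasse--Noether theorem \cite[Section 1.5]{PR}: the group $\Br(\F)$ embeds in $\bigoplus_v\Br(\F_v)$ as the families whose invariants add up to zero, and the index of a class equals its order. Since $n_i$ divides $\ell$, it gives a central simple $\F$-algebra $\bB_i$ of degree $n_i$ that is $B_i$ at each $v\in S$ and is split elsewhere. The class $\partial((\bB_i)_i)\in\Br(\F)^a$ vanishes at every place, so it vanishes. Hence $(\bB_i)_i$ lifts to a class $\mathbf{z}\in H^1(\F,\bH)$. By the injectivity above, $\mathbf{z}$ localizes to the class of $z$ at $v\in S$ and to the trivial class elsewhere. Let $\mathcal{D}'$ be the twist by $\mathbf{z}$. Then (a) holds.

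The $\bH$-torsor defined by $\mathbf{z}$ has an $\F_v$-point for every $v\notin S$. As $\bH$ is connected, it has an integral point for almost all $v$, by Lang's theorem and Hensel's lemma. So it has an $\AA^S$-point, and such a point gives (b). The last assertion holds because $\bH$ acts on the matrix algebras by algebra automorphisms.
\end{proof}

\subsection{Cuspidal Representations and the Functional Equation}
We recall two standard theorems.

\begin{pro}[{\cite[Appendice 1]{He}}] \label{henniart}
Let $\chi$ be a unitary idele class character of $\F$. For $v\in S$, let $\sigma_v$ be an irreducible supercuspidal representation of $GL_n(\F_v)$ with central character $\chi_v$. Then $GL_n(\AA)$ has a cuspidal automorphic representation $\pi$ with central character $\chi$ and with $\pi_v\s\sigma_v$ for all $v\in S$.
\end{pro}

The next result holds for any connected reductive $\F$-group, in particular for both $\G$ and $\G'$.

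\begin{pro}[Langlands; {\cite[II.1.6, II.1.9, IV.1.10]{MW}}, {\cite[Theorem 2.3]{BL}}] \label{langlands}
Let $\pi$ be a cuspidal automorphic representation of $\M(\AA)$. Define $\bJ_{\bQ|\bP}(\nu): I_{\bP}(\nu,\pi)\to I_{\bQ}(\nu,\pi)$ by the integral \eqref{J} over $\bU(\AA)$, with $\vol(\bU(\F)\backslash\bU(\AA))=1$, and define $\bJ_{\bP|\bQ}(\nu)$ similarly. Each integral converges absolutely for $\mathrm{Re}\,\nu$ in a translate of an open cone and continues meromorphically. Moreover,
\[
\bJ_{\bP|\bQ}(\nu)\,\bJ_{\bQ|\bP}(\nu)=1.
\]
\end{pro}

Here, as usual, the induced representations are realized on $K$-finite functions on a maximal compact subgroup $K=\prod K_v$ in good position. These spaces do not depend on $\nu$, and the operators respect their finite-dimensional $K$-isotypic parts.

\section{Proof of Theorem \ref{main}} \label{transfer}

By Corollary \ref{reduce}, we may assume that $M=\prod GL_{n_i}$ and $\sigma'=\JL(\sigma)$. Twisting both representations by the same unramified character only translates $\nu$, so we may also assume that they are unitary.

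Take $\F$, $S$, $\mathcal{D}$ and $\mathcal{D}'$ from Lemmas \ref{field} and \ref{group}. Apply Lemma \ref{field} to the central character of each factor of $\sigma$, and then apply Propositions \ref{henniart} and \ref{global JL}. We obtain cuspidal automorphic representations $\pi$ of $\M(\AA)$ and $\pi'$ of $\M'(\AA)$ such that
\[
\pi_v\s\sigma \ \text{ and } \ \pi'_v\s\sigma' \quad (v\in S), \qquad\qquad \pi^S\s\pi'^S.
\]
Here $\pi^S=\bigotimes_{v\notin S}\pi_v$, and the groups are identified by Lemma \ref{group}.

Give $\AA$ the Haar measure with $\vol(\F\backslash\AA)=1$, and factor it as the fixed measure on $F$ at each $v\in S$ times a measure on $\AA^S$. Write $\omega$ as a product of $\F$-rational top forms on $\Lie\bU$ and $\Lie\bar\bU$. These forms define the Tamagawa measures of the two unipotent groups, which are the measures of Proposition \ref{langlands}. Do the same with $\omega'$. At each $v\in S$ we get matching measures, by Lemma \ref{group}(a).

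In the range of convergence, Fubini's theorem gives
\[
\bJ_{\bQ|\bP}(\nu)=\Big(\bigotimes_{v\in S}J_{Q|P}(\nu)\Big)\otimes \bJ^S_{\bQ|\bP}(\nu),
\]
where $\bJ^S_{\bQ|\bP}(\nu)$ is the integral over $\bU(\AA^S)$ acting on $I_{\bP}(\nu,\pi^S)$. The left side is meromorphic. The first factor on the right is meromorphic and not identically zero. Dividing by a non-zero matrix coefficient of that factor, we see that $\bJ^S_{\bQ|\bP}(\nu)$ continues meromorphically. The same applies with $\bP$ and $\bQ$ exchanged, and to $\G'$. Proposition \ref{langlands} now reads
\begin{equation} \label{two}
\begin{aligned}
j^G(\nu,\sigma)^{\ell}\cdot\bJ^S_{\bP|\bQ}(\nu)\,\bJ^S_{\bQ|\bP}(\nu)&=1,\\
j^{G'}(\nu,\sigma')^{\ell}\cdot\bJ^S_{\bP'|\bQ'}(\nu)\,\bJ^S_{\bQ'|\bP'}(\nu)&=1.
\end{aligned}
\end{equation}

Over $\AA^S$, the isomorphism of Lemma \ref{group}(b) identifies the groups, the parabolic subgroups, the characters $\nu$, and the representations $\pi^S$ and $\pi'^S$. We choose the maximal compact subgroups away from $S$ to correspond under it. Since it carries $\omega'$ to $\omega$, it identifies the measures on $\bU(\AA^S)$ and $\bar\bU(\AA^S)$ with their primed counterparts, up to mutually inverse constants. So the operators in the two lines of \eqref{two} are given by the same integrals, up to these constants, and the two composites are equal. Therefore
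\[
j^G(\nu,\sigma)^\ell=j^{G'}(\nu,\sigma')^\ell.
\]
By Proposition \ref{basic}, both $j^G(\nu,\sigma)$ and $j^{G'}(\nu,\sigma')$ are non-negative on a dense open set of imaginary $\nu$. They are therefore equal on that set, and hence equal as meromorphic functions. This proves \eqref{goal} and Theorem \ref{main}. \qed

\appendix
\section{Examples} \label{examples}

Neither example is used in the proof.

\medskip
\noindent (1) \textbf{The group $G^+$.} Let $G=Sp_{2n}$ with $n\geq2$, and let $M=GL_{n-1}\times SL_2$ and $\tM=GL_{n-1}\times GL_2$. The map $(g,s,t)\mapsto(gt,s/t)$ identifies $G^+$ with $GSp_{2n}\times GL_1$, and $M^+\s GL_{n-1}\times GL_2\times GL_1$. Thus Proposition \ref{enlarge} is a uniform version of the passage to a similitude group, which applies equally to types $E_6$ and $E_7$.

\medskip
\noindent (2) \textbf{The constants $\gamma$.} Let $G=GL_4$, $M=GL_2\times GL_2$ and $Q=\bar P$. Let $G'=GL_2(D)$, where $D$ is the quaternion division algebra. Let $q$ be the order of the residue field of $F$, and let $\psi$ be an additive character of conductor $\OO_F$. The trace pairing between $\Lie U$ and $\Lie\bar U$ is $H$-invariant. So the measures on $M_2(F)$ and $D$ that are self-dual for $\psi(\Trd(xy))$ match. They give $\vol(M_2(\OO_F))=1$. They give $\vol(\OO_D)=q^{-1}$, because $\OO_D$ has index $q^2$ in its dual lattice.

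Harish-Chandra's constant is $\gamma=\int_{U(F)}\delta_P(m_P(u))\,du$. Here $m_P(u)$ is the Levi part of $u$ in the Iwasawa decomposition with respect to $K=GL_4(\OO_F)$, respectively $K=GL_2(\OO_D)$. The measure $\delta_P(m_P(u))\,du$ is a $K$-invariant measure on $P(F)\backslash G(F)$, and $U(F)\cap K$ is the preimage of the big cell over the residue field. So $\gamma$ is $\vol(U(F)\cap K)$ divided by the proportion of points in that cell. Counting planes in $\mathbb{F}_q^4$ and lines in $\mathbb{F}_{q^2}^2$, we find
\[
\gamma_w(G|M)=\frac{(q^2+1)(q^2+q+1)}{q^4}, \qquad \gamma_{w'}(G'|M')=\frac{q^2+1}{q^3}.
\]
With these constants, \eqref{main eq} says that
\[
\mu_M(\nu,\sigma,w)=(q+1+q^{-1})^2\,\mu_{M'}(\nu,\sigma',w').
\]
Hence the equality $\mu_M=\mu_{M'}$ does require a common normalizing constant, as stated in Theorem \ref{main}.

\begin{thebibliography}{DKV}

\bibitem[Ar]{Ar} J. Arthur, \textit{Intertwining operators and residues I. Weighted characters}, J. Funct. Anal. \textbf{84} (1989), 19--84.

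\bibitem[AC]{AC} J. Arthur and L. Clozel, \textit{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton Univ. Press, 1989.

\bibitem[AP]{AP} A.-M. Aubert and R. Plymen, \textit{Plancherel measure for $GL(n,F)$ and $GL(m,D)$: explicit formulas and Bernstein decomposition}, J. Number Theory \textbf{112} (2005), 26--66.

\bibitem[Ba]{Ba} A. I. Badulescu, \textit{Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations}, with an appendix by N. Grbac, Invent. Math. \textbf{172} (2008), 383--438.

\bibitem[BL]{BL} J. Bernstein and E. Lapid, \textit{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:1911.02342.

\bibitem[Ch]{Ch} K. Choiy, \textit{Transfer of Plancherel measures for unitary supercuspidal representations between $p$-adic inner forms}, Canad. J. Math. \textbf{66} (2014); arXiv:1308.5443.

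\bibitem[CG]{CG} K. Choiy and D. Goldberg, \textit{Invariance of $R$-groups between $p$-adic inner forms of quasi-split classical groups}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1310.2625.

\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \textit{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 33--117.

\bibitem[GM]{GM} M. Geck and G. Malle, \textit{Reductive groups and Steinberg maps}, arXiv:1608.01156.

\bibitem[Hei]{Hei} V. Heiermann, \textit{A note on standard modules and Vogan $L$-packets}, Manuscripta Math. \textbf{150} (2016); arXiv:1504.04524.

\bibitem[He]{He} G. Henniart, \textit{La conjecture de Langlands locale pour $GL(3)$}, M\'em. Soc. Math. France \textbf{11--12} (1984).

\bibitem[HS]{HS} K. Hiraga and H. Saito, \textit{On $L$-packets for inner forms of $SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012).

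\bibitem[KS]{KS} C. D. Keys and F. Shahidi, \textit{Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 67--89.

\bibitem[Ko]{Ko} R. Kottwitz, \textit{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \textit{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

\bibitem[MS]{MS} G. Mui\'c and G. Savin, \textit{Complementary series for Hermitian quaternionic groups}, Canad. Math. Bull. \textbf{43} (2000), 90--99.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \textit{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Se]{Se} J.-P. Serre, \textit{Galois cohomology}, Springer, 1997.

\bibitem[Sh]{Sh} F. Shahidi, \textit{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990), 273--330.

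\bibitem[Ta]{Ta} M. Tadi\'c, \textit{Notes on representations of non-Archimedean $SL(n)$}, Pacific J. Math. \textbf{152} (1992), 375--396.

\bibitem[Va]{Va} S. Varma, \textit{Some comments on the stable Bernstein center}, preprint.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \textit{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}
\end{document}
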